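# Faster Orbit Algorithms for Finite Matrix Groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** The orbit problem asks whether a matrix group, given by generators, moves one given vector to another. For permutation matrices it is string isomorphism, which contains graph isomorphism. For general linear groups acting on tensors it is tensor isomorphism, the core of isomorphism testing for groups of class 2.

We give a quasipolynomial Las Vegas algorithm for all matrix groups of small characteristic whose composition factors have permutation representations of polynomial degree. For every finite subgroup of $\mathrm{GL}(n,\mathbb Q)$ it runs in time $n^{O(\log n)}$ times a polynomial in the input length. This extends to all finite rational matrix groups the bound recently obtained for permutation groups. The algorithm combines a logarithmic bound on chains of alternating quotients, local certificates on six points, and a decomposition of a module into polynomially many fibers.

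## 1 Introduction

The *orbit problem* takes generators of a matrix group $G$ and vectors $v,w$, and asks for $\{g\in G:vg=w\}$. This set is empty or a coset of the stabilizer of $v$. It is output as a representative together with generators.

Two cases have been studied intensively. For permutation matrices, Babai gave a quasipolynomial algorithm [Bab16], and Hajiaghayi and JafariRaviz recently reached $n^{O(\log n)}$ [HJ26]. The case of $\mathrm{GL}(m,p)^3$ acting on 3-tensors underlies the work on groups of class 2 [Sun26]. Qiao and Zhang solved it in time $p^{O(m)}$ and put Cayley-table group isomorphism in P [QZ26]. That bound is still exponential in $m$.

We treat the matrix groups between these cases. Call a group *$d$-bounded* if each of its composition factors embeds in $\mathrm{Sym}(d)$. This property passes to subgroups and quotients [Luk82].

**Theorem 1.1.** *Let $n\ge2$ and $p\le d$. The orbit problem for $d$-bounded subgroups of $\mathrm{GL}(n,p)$ has a Las Vegas algorithm with expected running time*
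$$\exp\big(O(\log n\cdot\log d\cdot\log(nd))\big).$$
*If $p$ does not divide the group order, the expected time is $n^{O(\log n)}d^{O(1)}$.*

We suppress a polynomial factor in the number of generators. In characteristic zero no hypothesis on composition factors is needed.

**Corollary 1.2.** *The orbit problem for finite subgroups of $\mathrm{GL}(n,\mathbb Q)$ has a Las Vegas algorithm with expected time $n^{O(\log n)}$ times a polynomial in the input length.*

These results fall short of the central goal in the area, an $n^{o(\log n)}$ algorithm for graph isomorphism. They also do not speed up unrestricted tensor isomorphism. For permutation matrices, Corollary 1.2 gives the bound of [HJ26], and no novelty is claimed for that case.

### 1.1 The significance of matrix groups

**Other problems.** Coset intersection is the orbit problem for $G\times H$ acting by $A\mapsto g^{-1}Ah$. Centralizers, conjugacy of elements, and equivalence of tensors of fixed order under $G$ are also orbit problems of dimension $n^{O(1)}$. All inherit our bounds.

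**The obstruction.** Alternating factors, and factors of Lie type in characteristic other than $p$, always have degree $n^{O(1)}$ [LS74, BB93]. So when all primes involved are small, the only obstruction to quasipolynomial time is a large factor of Lie type in characteristic $p$. Removing that exception would put tensor isomorphism in quasipolynomial time.

**Groups of class 2.** Let $P,P'$ be $p$-groups with central elementary abelian Frattini subgroups, given by power-commutator presentations. A pair of linear maps on $P/\Phi(P)$ and $\Phi(P)$ comes from an isomorphism exactly when it preserves the commutator and power maps [Hig60]. These maps form a vector of dimension $O(\log^3|P|)$.

Suppose the isomorphisms between the commutator tensors are given and form a coset of a $d$-bounded group, with $p\le d$. Then Theorem 1.1 completes the test in time $\exp(O(\log^3(d\log|P|)))$. This includes $p=2$, where the power map is quadratic.

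### 1.2 Related work

Luks solved the orbit problem for solvable matrix groups with small primes in polynomial time [Luk92]. Luks and Miyazaki extended these methods to bounded nonabelian composition factors [LM11], with an exponent that grows with the bound. I know of no earlier quasipolynomial algorithm for matrix groups with large alternating factors.

The recursion on orbits and blocks is Luks's [Luk82]. Local certificates are Babai's [Bab16], and they are also used in [HJ26]. Lemma 4.2 adapts Babai's Design Lemma. Lemma 4.5 is a version of Miller's hypergraph algorithm [Mil83]. The use of Clifford theory follows [Luk92, LM11].

### 1.3 Technique overview

**Fibers.** An irreducible module need not have a spanning orbit of polynomial size. We instead find polynomially many quotient spaces, called fibers, which the group permutes. The stabilizer of a fiber acts on it as a solvable group extended by a group of quasipolynomial order. Listing the elements of the fibers would be too expensive, so we develop string isomorphism with the fibers left implicit.

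**Moves.** We measure progress by counting how often a descending chain of subgroups can lose an alternating quotient that is visible on an orbit. This count is logarithmic in the orbit size, plus a term for the fiber.

**Certificates.** This measure lets local certificates use test sets of size six. They yield either many automorphisms or a canonical graph. We match the graph by recursion at a smaller measure, or by a direct algorithm when the relevant group has no large alternating section.

## 2 Preliminary

Groups act on the right, and logarithms have base 2. We write $|H|_\ell$ for the $\ell$-part of $|H|$. A *giant* is $\mathrm{Alt}(m)$ or $\mathrm{Sym}(m)$ on $m\ge5$ points. A *giant representation* is a homomorphism whose image is a giant.

### 2.1 Computing with groups

**Fact 2.1** [BB93]. *For $d$-bounded $G\le\mathrm{GL}(n,p)$ with $p\le d$, one can compute the order, a presentation and a composition series in Las Vegas time $\mathrm{poly}(n,d)$. One can also test membership and write members as straight-line programs in the generators.*

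Consequently one can compute normal closures, and kernels and preimages under given matrix or permutation representations. We also use polynomial-time algorithms for the following tasks:

- submodules and Wedderburn decompositions [Rón90];
- isomorphisms with alternating groups [BLNPS03];
- block systems and socles of permutation groups [BLS87].

We call all of these *group operations*.

### 2.2 Group theory

A *Cameron group* is a primitive group with $\mathrm{Alt}(m)^r\le P\le\mathrm{Sym}(m)\wr\mathrm{Sym}(r)$, acting on $r$-tuples of $j$-subsets, where $m\ge5$ and $1\le j\le m/2$. If its degree is $b$, then $|P|\le b^{m+\log b}$.

**Fact 2.2** [Cam81, Mar02]. *Every other primitive group of degree $b$ has order $b^{O(\log b)}$. Every 4-transitive group of degree greater than 24 is a giant.*

**Fact 2.3** [DM96, Theorem 5.2A]. *Let $|\Gamma|=m\ge10r$, and let $K\le\mathrm{Alt}(\Gamma)$ have index less than $\binom mr$. There is a unique $J\subseteq\Gamma$ with $|J|<r$ such that $K$ preserves $J$ and contains $\mathrm{Alt}(\Gamma\setminus J)$.*

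**Lemma 2.4.** *Let $\varphi$ be a giant representation of $K$. If $A_1,\dots,A_k$ are normal in $K$ and have nontrivial images, then $\varphi(\bigcap A_i)$ is a giant.*

*Proof.* Each image contains the perfect group $\mathrm{Alt}(m)$, and $[A_1,A_2]\le A_1\cap A_2$. Apply induction. ∎

**Lemma 2.5.** *There is a constant $c$ such that each of the following holds for some $\ell\in\{2,3,5\}$.*

1. *If $S$ is nonabelian simple, not alternating, and of minimal degree $s$, then $|\mathrm{Aut}\,S|_\ell\le s^c$.*
2. *If $P$ is primitive of degree $b$ and not a Cameron group, then $|P|_\ell\le b^c$.*

*Proof.* If $\ell\nmid q$, the $\ell$-part of $q^{4i}-1$ is that of $i(q^4-1)$. Since $(k!)_\ell\le2^k$,
$$|\mathrm{GL}(k,q)|_\ell\le q^{5k}.\tag{1}$$
A group of Lie type of rank $r$ over $\mathbb F_q$ embeds in $\mathrm{PGL}(O(r),q^{O(1)})$. It has $s\ge q^{\Omega(r)}$ and $|\mathrm{Out}\,S|\le s^{O(1)}$ [KL90, Chapter 5]. This proves part 1, as sporadic groups only affect $c$.

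For part 2 use the O'Nan–Scott theorem [DM96]. The affine case follows from (1). Otherwise the socle is $S^r$, and $|P|_\ell\le(2|\mathrm{Aut}\,S|_\ell)^r$. If $b\ge|S|^{r/2}$, use $|\mathrm{Aut}\,S|\le|S|^2$.

In the remaining case $b=b_0^r$, where $b_0$ is a primitive degree of an almost simple group with socle $S$. Part 1 applies unless $S=\mathrm{Alt}(m)$. In that case the action is not on subsets, so $b_0\ge2^{\Omega(m)}$, while $|\mathrm{Aut}\,S|_\ell\le2^{m+1}$. ∎

### 2.3 Fibered strings

Let $G$ act on a disjoint union of *fibers* $X_\omega$, permuting them. The indices $\omega\in\Omega$ are called *positions*. A *string* $x$ chooses an element $x_\omega\in X_\omega$ at each position. Our fibers are affine spaces over $\mathbb F_p$, and $G$ acts by given affine maps. Ordinary strings are the case in which $G_\omega$ acts trivially on $X_\omega$.

For $\Delta\subseteq\Omega$, let $G_\Delta$ be the setwise stabilizer. Let $G_{(\Delta)}$ be the subgroup fixing every element of every fiber over $\Delta$. For invariant $\Delta$, put
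$$\mathrm{Iso}^\Delta_G(x,y)=\{g\in G: x_\omega^g=y_{\omega^g}\text{ for all }\omega\in\Delta\}.$$
We abbreviate $\mathrm{Iso}(x,x)$ to $\mathrm{Aut}(x)$.

A *call* on a coset $H\sigma$ and an $H$-invariant set $W$ computes the isomorphisms on $W$ in that coset. It shifts $y$ by $\sigma^{-1}$ and imposes the condition one orbit at a time, always using the current subgroup. Thus it solves at most $|W|$ transitive instances, each for a subgroup of $H$.

## 3 Chains of moves

A subgroup of $\mathrm{Sym}(\Gamma)$ is *thin* if it contains no $\mathrm{Alt}(\Gamma')$ with $|\Gamma'|>0.9|\Gamma|$.

**Definition 3.1.** A pair $K\ge K'$ is a *move at $\omega$* if $K$ has a giant representation $\varphi$ such that

- $\varphi(K_{(\omega^K)})=1$, and
- $\varphi(K')$ is thin and fixes five points.

Let $\mu(H,\omega)$ be the largest $k$ for which there is a chain
$$H\ge K_1\ge K_1'\ge K_2\ge\dots\ge K_k\ge K_k'$$
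with every $(K_i,K_i')$ a move at $\omega$. We write $\mu_0$ when the fibers are replaced by single points.

The function $\mu$ is monotone in $H$ and drops by at least one under a move. The index $|\varphi(K):\varphi(K')|$ is divisible by 30. So if all representations in a chain of $k$ moves factor through one homomorphism $H\to Q$, then
$$k\le\log|Q|_\ell\qquad(\ell=2,3,5).\tag{2}$$

**Lemma 3.2.** *If $B\ni\omega$ is a block of $H$ on $\omega^H$, possibly $\{\omega\}$, then*
$$\mu(H,\omega)\le\mu_0(H,B)+\mu(H_B,\omega).$$

*Proof.* Take a move $(K,K')$ with representation $\varphi$. Let $Y$ be the kernel of $K$ on the set of blocks $B^K$. If $\varphi(Y)=1$, the pair is a move at $B$.

Otherwise $\varphi(Y)$ is a giant. Put $B'=B\cap\omega^K$. The $K$-conjugates of $Y_{(B')}$ are normal in $Y$, and their intersection lies in $K_{(\omega^K)}$. By Lemma 2.4 one of them has trivial image, and hence all do.

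The normal subgroups $Y$ and $(K_B)_{(B')}$ of $K_B$ intersect in $Y_{(B')}$. So Lemma 2.4 gives $\varphi((K_B)_{(B')})=1$. Since $B'$ is the $K_B$-orbit of $\omega$, the pair $(K_B,K'_B)$ is a move at $\omega$. ∎

**Lemma 3.3.** *There is a constant $c_0\geq1$ with $\mu_0(H,\omega)\le c_0\log|\omega^H|$.*

*Proof.* For $y\ge2$ put $f(y)=c_0(\log y-\frac12\sqrt{\log y})$. This function is increasing, and for large $c_0$,
$$f(y)\ge\tfrac{c_0}2\log y,\qquad f(y_1)+f(y_2)\le f(y_1y_2)-1,\qquad f(0.9y)\le f(y)-1\ \ (y\ge5).$$
We may assume that $H$ is faithful and transitive of degree $b\ge2$. We show by induction on $b$ that $\mu_0\le f(b)$, and that $\mu_0\le f(b)-1$ unless $H$ is a giant.

If $H$ is imprimitive, apply Lemma 3.2. If it is primitive but not a Cameron group, apply (2) and Lemma 2.5.

*Cameron groups other than giants.* Here $H$ acts faithfully on a set $\Lambda$ of $mr<b$ points, and $\omega$ is a subset of $\Lambda$ of size $h=jr\ge2$. Put $u=m/j\ge2$. Then $|\Lambda|=uh$ and $b\ge u^h$. If $u$ is below an absolute constant $u_0$, then (2) bounds the number of moves by $uh\le u_0\log b$, which suffices.

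Suppose $u\ge u_0$. By Lemma 2.4, each move $(K,K')$ at $\omega$ is a move at every point of some $K$-orbit $O\subseteq\Lambda$ that meets $\omega$. Choose one such orbit for each move. By induction, any point of $\Lambda$ sees at most $f(y)$ moves while its orbit has size at most $y$.

Take $y=u\log u$. At most $hf(y)$ moves have $|O|\le y$. Counting pairs consisting of a move and a point of its orbit, the other moves number at most
$$\sum_{i\ge0}\frac{uh\,f(2^{i+1}y)}{2^iy}\le 8c_0h.$$
Since $\sqrt h\le h/\sqrt2$,
$$f(b)-hf(y)-8c_0h\ \ge\ c_0h\Big[\big(\tfrac12-\tfrac1{2\sqrt2}\big)\sqrt{\log u}-\log\log u-8\Big].$$
This is at least 1 for a suitable $u_0$ independent of $c_0$.

*Giants.* Let $(K,K')$ be the first move. If $K$ is not a giant on all $b$ points, the preceding cases and induction apply. Otherwise $\varphi$ is faithful of degree $b$. For $b=6$ this gives $K'=1$. For $b\ne6$, $\varphi$ is equivalent to the natural action, so $K'$ is thin.

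A group that induces a giant on an orbit of size greater than $0.9b$ contains the alternating group of that orbit, because the complement is too small to carry that quotient. Hence $K'$ either does not induce a giant on $\omega^{K'}$, or has $|\omega^{K'}|\le0.9b$. In both cases at most $f(b)-1$ further moves occur. ∎

From now on there are at most $N\ge2$ positions, and $\mu(G_\omega,\omega)\le\lambda$ for all $\omega$. Put $L=\log N+\lambda$.

**Corollary 3.4.** *We have $\mu(G,\omega)\le c_0L$. Moreover, let $H\le G$ preserve $\Delta$, and let $Y\trianglelefteq H$ be transitive on $\Delta$ and contain $H_{(\Delta)}$. Then $H/Y$ has no section $\mathrm{Alt}(a)$ with $a>c_1L$, where $c_1=5c_0+4$.*

*Proof.* The first assertion follows from Lemmas 3.2 and 3.3. A section $\mathrm{Alt}(a)$ gives a section $\mathrm{Alt}(5)^{\lfloor a/5\rfloor}$. Removing its factors one at a time gives $\lfloor a/5\rfloor$ moves, since every group in the chain contains $Y$. ∎

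The *potential* of a transitive instance is
$$\Phi(H,\omega)=\mu(H,\omega)+\log|\omega^H|=O(L).$$
A call is *cheap* if all its transitive instances have potential at most the current potential minus one. Making a move, or halving the orbit size, is enough for this.

## 4 Local certificates and frames

Throughout this section, $G$ is transitive on $\Delta$ and $G_{(\Delta)}=1$. We are given an epimorphism $\varphi:G\to\mathrm{Alt}(\Gamma)$ with intransitive kernel. Its degree $m=|\Gamma|$ exceeds $c_2L$, for a sufficiently large constant $c_2$.

Fact 2.3, applied to $\varphi(G_\omega)$, gives each position a *support* $J(\omega)\subseteq\Gamma$. The support map is equivariant. Supports have a common size $j$, with $1\le j\le\log N$ and $\binom mj\le|\Delta|$.

A construction is *canonical* if every element of $\mathrm{Iso}_G^\Delta(z,z')$, for $z,z'\in\{x,y\}$, carries the object for $z$ to the object for $z'$.

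### 4.1 Local certificates

> **Local Certificate Algorithm**
>
> **Input:** A string $z$ and a six-element set $T\subseteq\Gamma$.
>
> 1. Let $A_0$ be the stabilizer of $T$ in $G$, and let $\psi$ be its action on $T$.
> 2. For $i=0,1,\dots$:
>    - If $\psi(A_i)$ is not a giant, stop and report *not full*.
>    - Let $E_i$ be the union of the $A_i$-orbits $O\subseteq\Delta\setminus\bigcup_{h<i}E_h$ with $\psi((A_i)_{(O)})=1$.
>    - If $E_i$ is empty, stop and report *full*.
>    - Put $A_{i+1}=\mathrm{Iso}^{E_i}_{A_i}(z,z)$.

A set $\Gamma'$ is *homogeneous* for a coloring of tuples if all 6-tuples of distinct points of $\Gamma'$ have the same color.

**Lemma 4.1.** *With $N^{O(1)}$ cheap calls one can compute a canonical coloring $\chi$ of the 6-tuples of distinct points, for both strings, and a group $F\le\mathrm{Aut}(x)$. The group $F$ induces a giant on every $\mathrm{Aut}(x)$-invariant set of size greater than 24 that is homogeneous for the coloring of $x$.*

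*Proof.* Put $Y_i=A_i\cap\ker\psi$. The pair $(A_i,Y_i)$ is a move at every position in $E_i$. So $A_{i+1}$ is obtained from at most 720 cheap calls, one for each coset of $Y_i$. There are at most $N$ rounds.

Let $\tau,\tau'$ be orderings of test sets for $z,z'$. Declare them equivalent if some $g\in G$ maps $\tau$ to $\tau'$, maps each $E_i$ to its counterpart, and matches the strings there. This is an equivalence relation, and its classes define the canonical coloring $\chi$.

To decide equivalence, start with the coset of elements mapping $\tau$ to $\tau'$. After $i$ rounds, the surviving elements form a coset of $Y_i$ or the empty set. They conjugate $A_i$ to its counterpart, so they map $E_i$ to its counterpart. The next round is therefore one cheap call.

Let $A$ be the final group for $(x,T)$. Two orderings of $T$ are equivalent exactly when they differ by an element of $\psi(A)$. Hence all six-element subsets of a homogeneous set are full.

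If $T$ is full, Lemma 2.4 shows that $A_{(\Delta\setminus\bigcup E_i)}$ induces a giant on $T$. This subgroup preserves $x$ on all of $\Delta$. Let $F$ be generated by these subgroups.

Two 4-tuples of distinct points that differ in one entry lie in a common six-element set, and $\mathrm{Alt}(6)$ is 4-transitive. So $F$ is 4-transitive on each set in the statement. Apply Fact 2.2. ∎

### 4.2 Frames

A *partition frame* is a coloring of $\Gamma$ together with an equivalence relation, whose joint stabilizer is thin.

A *bipartite frame* is a bipartite graph between disjoint nonempty sets $C,D\subseteq\Gamma$ such that:

- $|C|\le0.1m$ and $|\Gamma\setminus(C\cup D)|\le0.9m$;
- at most $0.9m$ points of $D$ share any one neighborhood.

The stabilizer of a bipartite frame is also thin.

We will use one observation. If $\mathrm{Alt}(\Gamma')$ preserves an equivalence relation, then $\Gamma'$ lies in one class or consists of singleton classes.

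**Lemma 4.2.** *Let $\Gamma_0\subseteq\Gamma$ be canonical, of size $m_0>0.9m$. From $\chi$ one can compute in polynomial time either a canonical homogeneous set of size greater than $0.9m_0$, or a canonical nonempty family of frames. Each bipartite frame in the family has $C\cup D=\Gamma_0$.*

*Proof.* Apply Weisfeiler–Leman refinement to the tuples of length at most six in $\Gamma_0$, jointly for both strings. The result refines $\chi$ and has two properties:

- The color of a tuple determines its equalities and the colors of its subtuples and rearrangements.
- For length at most five, the color of $\bar a$ determines the multiset of colors of its extensions $(\bar a,u)$.

Each $\bar a$ of length at most five colors the points $u$ by the color of $(\bar a,u)$. If no class has more than $0.9m_0$ points, this gives a partition frame. So assume that each $\bar a$ has such a class, denoted $D(\bar a)$.

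Suppose $D(\bar a,w)\supseteq D(\bar a)\setminus\{w\}$ for all $w$ and all $\bar a$ of length at most four. Then $D(\bar a)\supseteq D(\emptyset)\setminus\bar a$ always holds. Changing entries one at a time shows that $D(\emptyset)$ is homogeneous.

Otherwise fix a violating $\bar a$. Draw an arc $w\to u$ when $u\ne w$ and $u\notin D(\bar a,w)$. Out-degrees are less than $0.1m_0$. By the two properties, there is a color class $A$ for $\bar a$ from which every point of $D(\bar a)$ receives the same positive number of arcs.

If $A\ne D(\bar a)$, the arcs from $A$ to $\Gamma_0\setminus A$ form a bipartite frame.

If $A=D(\bar a)$, the digraph on $A$ is regular. Its underlying graph has degrees between 1 and $0.2m_0$. If all its components have size at most $0.9m_0$, they give a partition frame.

Otherwise choose $v$ in the large component, and let $C$ be the largest ball about $v$ of size at most $0.1m_0$. Take the edges between $C$ and $\Gamma_0\setminus C$. Points with no neighbor in $C$ lie outside the next ball, so there are fewer than $0.9m_0$ of them. Any nonempty neighborhood is shared by at most $0.2m_0$ points. This is a bipartite frame.

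Collecting the frames from all choices of $\bar a$, $A$ and $v$ gives a canonical family. ∎

### 4.3 Wide and narrow instances

Call the instance *wide* if either of the following holds:

- $j\ge2$;
- there is a second epimorphism $\varphi^*:G\to\mathrm{Alt}(\Gamma^*)$, with intransitive kernel and $|\Gamma^*|\ge m$, such that $(\varphi,\varphi^*)$ is onto the direct product.

**Lemma 4.3.** *In a wide instance there is $s\le\log N$ with $\binom ms\le N$ and the following property. Let $C,D\subseteq\Gamma$ be disjoint, with $|C|\le0.1m$ and $|C|+|D|\le m-s$. Then calls for ordinary strings on $C\times D$, under $\mathrm{Alt}(C)\times\mathrm{Alt}(D)$, are cheap.*

*Proof.* In both cases $|\Delta|\ge\binom m2\ge2|C||D|$, so it suffices to compare $\mu$. Fix $(u,w)\in C\times D$.

If $j\ge2$, take $s=j-2$. Choose $J_0$ of size $s$ outside $C\cup D$, and a position $\omega$ with support $J_0\cup\{u,w\}$.

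In the second case, let $j^*$ be the support size for $\varphi^*$, and take $s=\max(j,j^*)-1$. Copy $D$ into $\Gamma^*$. Choose $\omega$ whose first support meets $C$ exactly in $u$ and whose second meets $D$ exactly in $w$.

In either case let $H\le G$ be the preimage of $\mathrm{Alt}(C)\times\mathrm{Alt}(D)$. For $h\in H$, the position $\omega^h$ determines $(u,w)^h$. So preimages of moves at $(u,w)$ are moves at $\omega$. ∎

Now suppose $j=1$. The sets $\Delta_\gamma=\{\omega:J(\omega)=\{\gamma\}\}$ are the orbits of $\ker\varphi$. Write $\widehat\Delta_\gamma$ for the union of the fibers over $\Delta_\gamma$.

**Lemma 4.4.** *If $j=1$, one can compute $G^\circ\trianglelefteq G$ with $\varphi(G^\circ)=\mathrm{Alt}(\Gamma)$ and the following property. Write $\alpha\approx\beta$ if an element of $G^\circ$ maps $\alpha$ to $\beta$ and preserves $x$ on $\Delta_\alpha$. Then $\varphi(\mathrm{Aut}(x))$ contains the alternating group of each $\approx$-class.*

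*Proof.* The group $\varphi(G_{(\Delta_\gamma)})$ is normal in $\mathrm{Alt}(\Gamma\setminus\{\gamma\})$. It is nontrivial, by Corollary 3.4 applied to the stabilizer of $\gamma$ and $\ker\varphi$. So it equals $\mathrm{Alt}(\Gamma\setminus\{\gamma\})$.

For a five-element set $T$, apply Lemma 2.4 inside $\varphi^{-1}(\mathrm{Alt}(T))$. It shows that the elements acting trivially on every $\widehat\Delta_\gamma$ with $\gamma\notin T$ induce $\mathrm{Alt}(T)$.

Choose such elements $g,h$ for two sets that meet only in $\alpha$, with both elements moving $\alpha$. Let $t$ be the involution exchanging $\xi$ and $\xi^h$ for $\xi\in\widehat\Delta_\alpha$. Then $g^h=g^t$, so $z=[g,h]=t^gt$. Thus $z$ has order three, permutes three of the sets $\widehat\Delta_\gamma$ cyclically, and fixes everything else.

Let $\mathcal Z$ consist of the conjugates of $z^{\pm1}$, and put $G^\circ=\langle\mathcal Z\rangle$. For $\alpha\ne\beta$, let $\Theta(\alpha,\beta)$ be the set of maps $\widehat\Delta_\alpha\to\widehat\Delta_\beta$ induced by $\mathcal Z$. These maps are closed under inversion. Conjugating by another member of $\mathcal Z$ lets us choose the third point of the 3-cycle freely.

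For distinct $\alpha,\beta,\gamma$ we have $\Theta(\alpha,\beta)\Theta(\beta,\gamma)\subseteq\Theta(\alpha,\gamma)$. Indeed, realize the two maps by elements over $(\alpha\,\beta\,\delta)$ and $(\beta\,\gamma\,\epsilon)$, with $\delta,\epsilon$ new, and conjugate the first by the second.

It follows that the composite along any walk with distinct endpoints lies in $\Theta$. For a walk of length three, prefix a map from an unvisited point, compose step by step, and then cancel the prefix. A longer walk can be shortened by replacing its first two or three steps. So every element of $G^\circ$ taking $\alpha$ to $\beta\ne\alpha$ restricts to a member of $\Theta(\alpha,\beta)$.

Finally, let $\theta\in\Theta(\alpha,\beta)$ and $\theta'\in\Theta(\beta,\gamma)$ preserve $x$, with $\alpha,\beta,\gamma$ distinct. Realize $\theta$ by $z_1$ over $(\alpha\,\beta\,\delta)$, and let $\eta$ be its restriction to $\widehat\Delta_\beta$. Realize $\eta^{-1}\theta'$ by $z_2$ over $(\delta\,\gamma\,\epsilon)$. Then $z_1^{z_2}$ acts by $\theta$, $\theta'$ and $(\theta\theta')^{-1}$, and fixes everything else. It is an automorphism of $x$ inducing $(\alpha\,\beta\,\gamma)$. ∎

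Call the instance *narrow* if $j=1$ and $G^\circ$ is transitive on $\Delta$. By Corollary 3.4, $G/G^\circ$ then has no section $\mathrm{Alt}(a)$ with $a>c_1L$. The relation $\approx$ is canonical, and it is computed by cheap calls on the sets $\Delta_\alpha$.

### 4.4 Matching frames

**Lemma 4.5.** *Let $|C|,|D|\le N$, and let $R\le\mathrm{Sym}(C)$ have no section $\mathrm{Alt}(a)$ with $a>c_1L$. Isomorphisms of bipartite graphs within a coset of $R\times\mathrm{Sym}(D)$ can be computed in time $N^{O(L)}$.*

*Proof.* Process orbits on $C\times D$. We maintain the invariant that the kernel $Y$ of the current group $H$ on $C$ is the product of the symmetric groups on the cells of a partition of $D$. Imposing the graph on an invariant set only splits cells, so it preserves the invariant.

If the current orbit is a single $Y$-orbit $\{u\}\times D_0$, then $\mathrm{Sym}(D_0)$ is a direct factor of $H$. Match the two subsets of $D_0$ directly.

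Otherwise, coarsen the $Y$-orbits to a block system with primitive action on $b\ge2$ blocks. This primitive group is a section of $R$, so it has order $b^{O(L)}$ by Fact 2.2. Recurse on the cosets of its kernel, which contains $Y$. Orbit sizes drop by a factor $b$, so the total cost is $N^{O(L)}$. ∎

**Lemma 4.6.** *Suppose we have canonical nonempty families of $N^{O(1)}$ frames for both strings. Assume that the instance is wide, or that it is narrow and each side $C$ consists of singleton $\approx$-classes. Then we can cover $\varphi(\mathrm{Iso}_G^\Delta(x,y))$ by $N^{O(1)}$ cosets of thin groups. This takes $N^{O(1)}$ cheap calls and $N^{O(L)}$ further time.*

*Proof.* Fix one frame for $x$ and try each frame for $y$ as its image. Partition frames are matched in polynomial time. Consider bipartite frames, with sides $C,D$ for $x$.

In a wide instance, delete a fixed $s$-subset of $D$, and try all its at most $N$ possible images. What remains is still a frame. By Lemma 4.3, it is matched by four cheap calls, one for each coset of the product of the two alternating groups.

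In a narrow instance, first compute the elements of $G$ that map $C$ to its counterpart and match the strings on $\bigcup_{\gamma\in C}\Delta_\gamma$. This is a cheap call. If the answer is nonempty, it is a coset of a group $H$.

The subgroup $H\cap G^\circ$ fixes $C$ pointwise, since each point of $C$ is its own $\approx$-class. So the group induced by $H$ on $C$ is a section of $G/G^\circ$. Apply Lemma 4.5.

In both cases, extend the resulting maps arbitrarily to the rest of $\Gamma$. Each coset obtained belongs to a subgroup of a frame stabilizer, which is thin. ∎

## 5 Fibered string isomorphism

**Theorem 5.1.** *The set $\mathrm{Iso}_G^\Omega(x,y)$ can be computed with $N^{O(\log N+\lambda)}$ group operations and single-position instances.*

> **Fibered Isomorphism Algorithm**
>
> **Input:** $G$ transitive on $\Delta$, and strings $x,y$.
>
> 1. Work modulo $G_{(\Delta)}$. If $|\Delta|=1$, solve the single-position instance.
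> 2. Choose a block system with primitive action $P$ on $b\ge2$ blocks.
>    - Unless $P$ is a Cameron group with $m>c_2L$, make a call on each coset of the kernel and stop.
>    - Otherwise treat separately each coset of the preimage of the socle, and rename this preimage $G$.
>    - If $G$ is now intransitive, make a call and stop. Otherwise let $\varphi$ be the projection onto one factor of the socle.
> 3. If $j=1$ and $G^\circ$ is intransitive, repeat Step 2 once, using a coarsening of the $G^\circ$-orbits. If this gives a second epimorphism, let $\varphi$ be the one of smaller degree.
> 4. Compute $\chi$ and $F$. If the instance is wide, apply Lemma 4.2 to $\Gamma$. If it is narrow, let $\Gamma_0$ be the union of the singleton $\approx$-classes, and proceed as follows.
>    - If a class has more than $0.9m$ points, take it as the homogeneous set.
>    - Otherwise, if $|\Gamma_0|\le0.9m$, take $\approx$ as a partition frame.
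>    - Otherwise apply Lemma 4.2 to $\Gamma_0$.
> 5. Reject if the two strings give different kinds of outcome, or homogeneous sets of different sizes.
> 6. Given frames, apply Lemma 4.6. Intersect each coset with $\mathrm{Alt}(\Gamma)$, and split it into cosets of the stabilizer of five points. Make a call on each preimage in $G$.
> 7. Given homogeneous sets, shift $y$ so that both equal $\Gamma'$. Let $K$ be the pointwise stabilizer of $\Gamma'$ in $G$. For each coset $FK\sigma$ in $G_{\Gamma'}$, make a call on $K\sigma$ and multiply the answer by $F$.
>
> **Output:** The union of the answers.

*Proof of Theorem 5.1.* In Step 2, the socle has index at most $2^rr!\le m^r\le N$. Its preimage is normal, so if that preimage is intransitive, the call is cheap.

In Step 3, $G^\circ$ maps onto the first alternating group and trivially into the second. The pair of epimorphisms is therefore jointly onto. So every instance reaching Step 4 is wide or narrow. A large $\approx$-class is homogeneous by Lemma 4.4.

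Step 6 loses no isomorphism, by Lemma 4.6. Each of its subgroups is obtained from $G$ by a move, so its calls are cheap.

In Step 7 we have $|\Gamma'|>0.8m$, so $(G,K)$ is a move. By Lemma 4.1, $FK$ has index at most two in $G_{\Gamma'}$. Since $F\le\mathrm{Aut}(x)$, the isomorphisms in $FK\sigma$ are exactly the products of $F$ with those in $K\sigma$. This proves correctness.

Consider a path in the recursion tree. The potential drops by at least one at each level, so the path has length $O(L)$. Orbit sizes never increase along it.

A level that enumerates a primitive group on $b$ blocks has $b^{O(L)}N^{O(1)}$ children and divides the orbit size by $b$. The product of these values of $b$ along the path is at most $N$. Every other level has $N^{O(1)}$ children. The tree therefore has $N^{O(L)}$ nodes, each with at most $N^{O(L)}$ additional work. ∎

## 6 From matrix groups to fibered strings

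Let $G$ be $d$-bounded. Put $\kappa=1$ if $p\nmid|G|$, and $\kappa=\log d$ otherwise. For a finite group $Q$, put
$$e(Q)=\min_{\ell\in\{2,3,5\}}\log|Q|_\ell.$$

### 6.1 Constructing the fibers

**Lemma 6.1.** *Let $G$ have an absolutely irreducible projective representation on $W$, of dimension $n$ over a finite field $\mathbb F$ of characteristic $p$. With polynomially many group operations one can find:*

- *an extension $\mathbb E/\mathbb F$ of degree at most $n$;*
- *a subgroup $G_0$ of index $n^{O(1)}$;*
- *a nonzero $G_0$-invariant subspace $U\le W\otimes\mathbb E$.*

*The projective action of $G_0$ on $U$ factors through a homomorphism to a product $\prod Q_i$ with*
$$\sum e(Q_i)=O(\kappa\log n),\qquad\sum\log|Q_i|=O\big(\log n\,(\log n+\kappa^2)\big).$$

*Proof.* We use induction on $n$, the case $n=1$ being trivial. Group operations on a projective image use its conjugation action on $\mathrm{End}(W)$.

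Take the normal closure of the last nontrivial term in a composition series of the projective image. If it has prime-power order, pass to derived subgroups and then to power subgroups. This gives a nontrivial normal subgroup $Y$ that is elementary abelian, or is a minimal normal subgroup $S^k$ with $S$ nonabelian simple.

The matrices representing $Y$ span an algebra $\mathcal A$, which is semisimple by Clifford's theorem.

Suppose the center of $\mathcal A$ has dimension $a>1$. It is a product of isomorphic fields, so it splits over an extension of degree at most $a$. Over that extension, $W$ is a sum of $a$ subspaces permuted transitively by $G$. The stabilizer of one subspace has index $a$ and is absolutely irreducible on it. Apply induction to that subspace.

Otherwise $W=W_1\otimes W_2$, with $\mathcal A=\mathrm{End}(W_1)$ and $u=\dim W_1\ge2$. The group $G$ acts projectively and absolutely irreducibly on both factors. We find a subgroup of index $u^{O(1)}$ and an invariant $U_1\le W_1$ on which it induces a projective group $Q_1$ with
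$$e(Q_1)=O(\kappa\log u),\qquad\log|Q_1|=O\big(\log u\,(\log u+\kappa^2)\big).\tag{3}$$
The lemma then follows by applying induction to $W_2$, intersecting the two subgroups, and tensoring the two subspaces.

Let $\bar G$ be the image of $G$ in $\mathrm{PGL}(W_1)$. By Schur's lemma, the centralizer of $Y$ in $\bar G$ embeds in $\mathrm{Hom}(Y,\mathbb F^\times)$.

*Case 1: $Y$ is elementary abelian of order $r^a$.* Matrices for distinct elements of $Y$ have distinct characters under conjugation by $Y$. They are therefore linearly independent, and $r^a\le u^2$. The order of $\bar G$ divides $r^a|\mathrm{GL}(a,r)|$. Take $U_1=W_1$. Then (3) follows from (1).

In the remaining cases $Y=S^k$ and $\bar G\le\mathrm{Aut}(S)\wr\mathrm{Sym}(k)$. Also $W_1$ is a tensor product of $k$ modules of a common dimension $u_0\ge2$. In particular, $k\le\log u$.

*Case 2: $S$ is not $\mathrm{Alt}(m)$ with $m\ge13$.* Take $U_1=W_1$, and let $s\le d$ be the minimal degree of $S$. Fact 2.2 and Lemma 2.5 give
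$$e(Q_1)=O(k\log s),\qquad\log|Q_1|=O(k\log^2s+k\log k).$$
If $p\nmid|G|$, then $s\le u_0^{O(1)}$ by the Landazuri–Seitz bounds [LS74]. In both cases (3) holds.

*Case 3: $S=\mathrm{Alt}(m)$ with $m\ge13$.* The group $G$ acts on the disjoint union of $k$ copies of $\{1,\dots,m\}$. Choose $r\in\{5,13\}$ with $r\ne p$.

The derived subgroup of the linear preimage of $Y$ has a center of order at most two. So each $r$-cycle $c\in Y$ has a unique lift $\tilde c$ of order $r$ in it. Lifts of disjoint cycles commute, and $G$ permutes the lifts by conjugation.

Start with any nonzero $v\in W_1$. While some $r$-cycle $c$, disjoint from those already used, satisfies $v\tilde c\ne v$, replace $v$ by $v(\tilde c-1)$. Let $J$ be the union of the cycles used. Suppose $t_i$ of them lie in copy $i$, and put $t=\sum t_i$. Take the subgroup $G_J$, and let $U_1$ be spanned by the $G_J$-images of the line through the final $v$.

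We first bound the index. In each copy, extend the used cycles to $s=\lfloor m/r\rfloor$ disjoint $r$-cycles. Their lifts generate an abelian $p'$-group. Over the algebraic closure, some character of this group occurs that is nontrivial on every used cycle, since $v\ne0$. Suppose it is nontrivial on $w_i\ge t_i$ cycles in copy $i$.

Elements of $Y$ can invert any one cycle, because $r\equiv1\pmod4$. They can also permute the cyclic subgroups within each copy arbitrarily, correcting parity by an odd permutation that normalizes one cycle. Counting conjugate characters gives
$$u\ \ge\ \prod_i\binom{s}{w_i}2^{w_i}\ \ge\ \max\Big\{2^t,\ \prod_i\binom s{t_i}\Big\}.$$
Now $\binom m{rt_i}\le 6^{rt_i}\binom s{t_i}^r$, and the sequence $(t_i)$ has at most $2^{t+k}$ rearrangements. Hence $|G:G_J|\le u^{O(1)}$.

The lift of every $r$-cycle avoiding $J$ acts trivially on $U_1$. These cycles generate the alternating group on the unused points of each copy that has at least $r$ unused points. So $|Q_1|$ divides
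$$k!\,(r!)^k\prod_i(rt_i)!.$$
Since $t,k\le\log u$, this proves (3). ∎

### 6.2 The orbit algorithm

*Proof of Theorem 1.1.* Maintain a subspace $V'\le\mathbb F_p^n$ and the coset of elements carrying $v$ to $w$ modulo $V'$. Initially $V'$ is the whole space. After shifting $w$, the current group $H$ preserves the affine space $v+V'$, which contains $w$.

Choose a maximal $H$-submodule $V''<V'$. Then $H$ acts affinely on $X=(v+V')/V''$, and its linear action on $M=V'/V''$ is irreducible. Solving the orbit problem in $X$ lets us replace $V'$ by $V''$. At most $n$ such stages are needed.

Put $\mathbb F=\mathrm{End}_H(M)$, and apply Lemma 6.1 to the $\mathbb F$-dual of $M$. We obtain a subgroup $H_0$ of index $N\le n^{O(1)}$ and a nonzero $H_0$-invariant space $U$ of maps $M\to\mathbb E$. Let $M_0$ be their common kernel.

Take the cosets $H_0h$ as positions, with fibers $X/M_0h$. By irreducibility, $\bigcap_hM_0h=0$. So a point of $X$ is determined by the string of its images in the fibers. The orbit problem in $X$ is therefore a fibered isomorphism problem.

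Let $Z\trianglelefteq H_0$ be the subgroup acting on $U$ by scalars. On the fiber $X/M_0$ it induces a group of translations extended by a cyclic $p'$-group. This group is solvable, so every move in $H_0$ at this position factors through $H_0/Z$. By Lemma 2.4, it then factors through one of the $Q_i$. By (2), we may take $\lambda=O(\kappa\log n)$.

To solve a single-position instance for a subgroup of $H_0$, enumerate the cosets of its intersection with $Z$. There are at most $\exp(O(\log n(\log n+\kappa^2)))$ of them.

For each coset, factor the fiber by the translations in that intersection. The remaining cyclic $p'$-group has a fixed point. Taking this point as origin, the group acts by field scalars. Linear algebra and one membership test now give the transporter.

By Theorem 5.1, the total expected time is
$$d^{O(1)}\exp\big(O(\kappa\log^2n+\kappa^2\log n)\big).$$
The two values of $\kappa$ give the two stated bounds. ∎

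*Proof of Corollary 1.2.* A finite subgroup of $\mathrm{GL}(n,\mathbb Q)$ has order divisible only by primes at most $n+1$. It is $n^{O(1)}$-bounded, and its elements have polynomial bit length [BB93, BBR93].

Consider the primes greater than $n+1$ that divide no denominator in the input. Reduction modulo each of them is faithful on $G$. By the bound on bit length, $vg=w$ holds exactly when it holds modulo the first polynomially many such primes.

Apply the coprime case of Theorem 1.1 to these primes in turn, transferring the current coset between them by straight-line programs. ∎
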